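# Optimal vector balancing is bounded: a proof of the scenario scheduling conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every signing of a sequence of bounded integer vectors can be replaced by one that is at least as good at every prefix and whose prefix sums are bounded independently of the length. This proves the conjecture of Bosman et al. on total completion time scheduling under scenarios, for all weights. That problem is therefore polynomial-time solvable for any fixed number $d$ of scenarios. We also show that it is W[1]-hard in $d$. The same structure theorem gives a proximity theorem for integer quadratic programs over prefix sums. Finally, we determine the worst-case growth rate of greedy vector balancing.

## 1. Introduction

All norms are Euclidean.

### Previous work

In the problem MinAvgSTC we are given $m\ge2$ identical machines, $n$ unit jobs with weights $w_1\ge\dots\ge w_n\ge0$, and scenarios $S_1,\dots,S_d\subseteq[n]$. We seek a partition $J_1,\dots,J_m$ of $[n]$ minimizing
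$$\sum_{k=1}^d\sum_{i=1}^m\sum_{j\in J_i\cap S_k}w_j\,|J_i\cap S_k\cap[j]|.$$

Bosman et al. [5] conjectured that in some optimal schedule, the loads $|J_i\cap S_k\cap[j]|$ of any two machines differ by at most a function of $d$, for all $j$ and $k$. They proved this for unit weights and showed that in general the function must be at least exponential. They gave an $O(md\,n^{md+1})$ algorithm. They asked whether the problem is polynomial for fixed $d\geq3$ when $m$ is part of the input, and whether it is fixed-parameter tractable or W[1]-hard in $d$.

Czerwiński, Dadush, Ergen, Ghosh, Lasota and Orlikowski [6] proved the conjecture when $w_j\ge2d\,w_{j+1}$. In that case optimal schedules are greedy.

For a finite set $T\subset\mathbb R^d$, a *greedy sequence* starts at $0$ and moves from $x$ to $x+v$, where $v\in[-1,1]T$ and $\langle x,v\rangle\le0$. Let $G(T)$ be the supremum of the norms reached. Boundedness of such sequences goes back to the perceptron cycling theorem of Block and Levin [4], which Amaldi and Hauser [2] generalized and quantified.

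For unit vectors, let $\delta_T$ be the least nonzero distance from a vector of $T$ to the span of a subset of $T$. Let $G(d,\delta)$ be the supremum of $G(T)$ over sets of unit vectors in $\mathbb R^d$ with $\delta_T\ge\delta$. The bounds in [6] are
$$\Omega(\sqrt d/\delta)\le G(d,\delta)\le(2/\delta)^{d-1},\qquad G(\{0,1\}^d)\le d^{\,d^2/2+o(d^2)}.$$
Closing the first gap is posed there as an open problem.

### New results

Given vectors $t_1,\dots,t_n$, write $X_j(z)=\sum_{i\le j}z_it_i$.

**Theorem 1 (bounded domination).** For $d,R\ge1$ there is a number $g=g(d,R)=2^{O(d^3\log^2(2dR))}$ with the following property. Let $t_1,\dots,t_n\in\mathbb Z^d$ have norm at most $R$, and let $\xi\in\mathbb R^n$ and $z\in\mathbb Z^n$. Then there is $z'\in\mathbb Z^n$, with $z'_i\in\operatorname{conv}\{z_i,\lfloor\xi_i\rfloor,\lceil\xi_i\rceil\}$ for all $i$, such that
$$\|X_j(z'-\xi)\|\le\min\{\|X_j(z-\xi)\|,\ g\}\qquad\text{for all }j.$$

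Signings correspond to $\xi_i=1/2$ and $z_i\in\{0,1\}$. Thus every signing whose vector of prefix norms is Pareto optimal is bounded. Since the inequality holds at each prefix separately, it applies to all weightings of the prefixes at once.

**Theorem 2 (the conjecture of Bosman et al.).** Every instance of MinAvgSTC has an optimal schedule in which, for all $j$ and $k$, the loads $|J_i\cap S_k\cap[j]|$ differ by at most $2^{O(d^3\log^2 2d)}$. An optimal schedule can be computed with
$$n\cdot\min\Big\{m^{\,2^{O(d^4\log^2 2d)}},\ 2^{O(md^4\log^2 2d)}\Big\}$$
arithmetic operations.

So the problem is polynomial for fixed $d$ and fixed-parameter tractable in $d+m$. Under standard assumptions, the exponent in the first bound has to grow exponentially.

**Theorem 3.** MinAvgSTC is W[1]-hard with parameter $d$, even for $m\le n$ and $w_j=n-j+1$. Under the Exponential Time Hypothesis (ETH), it has no algorithm with running time $f(d)\,n^{o(2^d/d)}$.

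Theorem 1 also applies to integer programs of the form
$$\min\ \sum_j c_j\|X_j(z)-b_j\|^2+\sum_i f_i(z_i)\quad\text{subject to}\quad z_i\in I_i\ \ (i\in[n]),\quad X_j(z)=b_j\ \ (j\in J).\tag{1}$$
Here $c_j\ge0$, $b_j\in\mathbb R^d$ and $J\subseteq[n]$. Each $I_i$ is a compact interval with integer endpoints. Each $f_i$ is convex, and affine between consecutive integers.

**Theorem 4 (proximity).** Let the $t_i$ be as in Theorem 1, and let $\xi$ be any real optimum of (1). If (1) has an integer feasible point, then it has an integer optimum $z$ with $\|X_j(z)-X_j(\xi)\|\le g(d,R)$ for all $j$.

Given $\xi$, the integer problem is therefore a shortest path problem with at most $(2g+1)^d$ states per layer. For a linear objective and $J=\{n\}$, proximity independent of $n$, with a better bound, is due to Eisenbrand and Weismantel [7]. Theorem 4 allows costs and equations at all $n$ prefixes.

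**Theorem 5 (greedy balancing).** For $d\ge2$ and $0<\delta\le1$,
$$\max\big\{(6\sqrt d\,\delta)^{-(d-1)},\ (3\delta)^{-\lfloor d/2\rfloor}\big\}\le G(d,\delta)\le d\,\delta^{-(d-1)}.$$
Moreover, $G(\{0,1\}^d)=d^{\,d/2+o(d)}$.

In particular, $G(d,\delta)=\Theta(\delta^{-(d-1)})$ for each fixed $d$. Also $\log G(d,\delta)=\Theta(d\log(1/\delta))$ uniformly for $\delta\le1/4$.

## 2. Proof of Theorem 1

We view the errors $X_j(z-\xi)$ as a walk and remove its high excursions. Simply stopping the walk at some height does not work. The new walk must still oscillate, and the old walk may return to almost the same height. Lemma 8 uses induction on the dimension to gain room for this oscillation. We apply it from both ends of an excursion. We then join the two pieces at a scale where the lattice generated by the heavily used directions has stabilized.

The use of widely separated radii for subspaces of different dimensions is inspired by [6].

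### 2.1 Arithmetic facts

Let $T$ be the set of nonzero points of $R^{-1}\mathbb Z^d$ of norm at most $1$. A *flat* is the span of a subset of $T$. For $U\subseteq T$, let $\mathbb ZU$ and $\mathbb NU$ be the sets of integer and nonnegative integer combinations of $U$. Put
$$\kappa=(6dR)^d,\qquad \ell=1+\lfloor d\log_2(2R)\rfloor .$$

**Lemma 6.**

- (a) $|T|\le\kappa$.
- (b) If $V$ is a flat and $t\in T\setminus V$, then $\operatorname{dist}(t,V)\ge1/\kappa$.
- (c) A strict chain of lattices of the form $\mathbb ZU$, $U\subseteq T$, has at most $\ell$ members.
- (d) For $U\subseteq T$, every $w\in\mathbb NU$ is a sum of at most $\kappa(\|w\|+1)$ elements of $U$, with repetition allowed.

*Proof.* Part (a) follows from $|T|\le(2R+1)^d$.

Gram determinants of integer vectors are integers. Hence the covolume of any $\mathbb ZU$ in its span lies in $[R^{-d},1]$. The distance in (b) is a ratio of two such covolumes, which proves (b).

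The quantity $2^{\operatorname{rank}\Lambda}/\operatorname{covol}\Lambda$ lies in $[1,(2R)^d]$ for $\Lambda=\mathbb ZU$. It at least doubles when an element of $T\setminus\Lambda$ is adjoined. Indeed, either the rank is unchanged and the covolume at least halves, or the rank grows and the covolume does not. This proves (c).

For (d) we follow [7]. The Steinitz lemma [8] says that vectors of norm at most $1$ in $\mathbb R^d$ with sum zero can be ordered so that all partial sums have norm at most $d$. Take a shortest representation $w=u_1+\dots+u_N$ of $w\ne0$, and apply the lemma to the vectors $(u_i-w/N)/2$. After reordering, all partial sums of the $u_i$ lie within distance $2d$ of the segment $[0,w]$. They are distinct by minimality. This neighbourhood of the segment is covered by at most $\|w\|+1$ sets of diameter at most $4d+1$. Each contains at most $((4d+1)R+1)^d\le\kappa$ points of $R^{-1}\mathbb Z^d$. ∎

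### 2.2 Walks

A *walk* in a subspace $W$ is a sequence $x_0,\dots,x_n\in W$ in which each step $x_j-x_{j-1}$ is labelled locked or free.

- A *locked* step is any vector of norm at most $1$. The sum of the norms of these steps is the *locked length* of the walk.
- A *free* step equals $\theta t$, for a specified *direction* $t\in T\cap W$ and *coefficient* $\theta\in[0,1]$.

*Switching* a free step replaces $\theta t$ by $\theta t-t$. The new step is free, with direction $-t$ and coefficient $1-\theta$. Switching twice restores the step. A walk can also be reversed in time, which negates directions and keeps coefficients.

A walk $x'$ *dominates* $x$ if $x'_0=x_0$, its steps arise from those of $x$ by switching some free steps, and $\|x'_j\|\le\|x_j\|$ for all $j$.

We use a version of Bárány's rule [3], which we call *hovering*. Fix a pair $\pm t$. Each free step with direction $\pm t$ has two options, $\alpha t$ and $(\alpha-1)t$, for some $\alpha\in[0,1]$. Choose successively between them so that the running total coefficient of $t$ stays in $[-1,1]$. When this is done for every pair, all partial sums of the free steps have norm at most $\kappa$.

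Set
$$C=24\kappa^2,\qquad B=2C^{2\ell},\qquad \Gamma=7\kappa B^2.$$

**Proposition 7.** Let $x$ be a walk in a subspace of dimension $k$, and let $\sigma\ge\Gamma^{2k}$. Suppose that $\|x_0\|$, $\|x_n\|$ and the locked length are all at most $\sigma$. Then $x$ is dominated by a walk $x'$ with $x'_n=x_n$ and $\max_j\|x'_j\|\le B\sigma$.

Applying this to a walk followed by its reversal, and keeping the first half, gives the following consequence in the same dimension.

> **(★)** If $\sigma\ge\Gamma^{2k}$, $\|x_0\|\le\sigma$ and the locked length is at most $\sigma/2$, then $x$ is dominated by a walk $x'$ with $\max_j\|x'_j\|\le B\sigma$.

We prove Proposition 7 by induction on $k$. The case $k=0$ is trivial. In Sections 2.3 and 2.4, let $k\ge1$ and assume the proposition, and hence (★), in all smaller dimensions.

### 2.3 Lowering the end of a walk

**Lemma 8.** Let $x$ be a walk in a $k$-dimensional subspace $W$, and let $\rho\ge\Gamma^{2k}$. Suppose that $\|x_0\|$ and the locked length are at most $\rho$. Then $x$ is dominated by a walk $x'$ with $\|x'_n\|\le4\rho$.

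*Proof.* Let $F_j$ be the locked length of the first $j$ steps, and put $h_j=\rho+2F_j\le3\rho$. Let $a$ be the last index with $\|x_a\|\le h_a$. If $a=n$, take $x'=x$. Otherwise put $u=x_a$ and $h=h_a$. Then
$$h-1<\|u\|\le h,\qquad \|x_j\|>h_j\quad\text{for all }j>a.\tag{2}$$
We change only steps after time $a$.

**Step 1: a flat almost orthogonal to $u$.** Let $r_i=\frac12h\,\Gamma^{i-k}$, and write $P_V$ for the orthogonal projection onto $V$. Choose an inclusion-maximal flat $V\subseteq W$ with $\|P_Vu\|\le r_{\dim V}$. The flat $\{0\}$ satisfies this inequality, so $V$ exists. Since $\|u\|>h/2=r_k$, we have $\dim V<k$. Write
$$P=P_V,\quad Q=I-P,\quad p=Qu,\quad r=r_{\dim V},\quad L=6B^2r .$$
From $h\ge\rho\ge\Gamma^{2k}$ we get
$$2r\ge\Gamma^{2\dim V},\qquad r\ge2,\qquad r^2\ge\rho/4,\qquad L\le\Gamma r\le h/2.\tag{3}$$

Let $t\in(T\cap W)\setminus V$. By maximality, the projection of $u$ onto $V+\mathbb Rt$ has norm greater than $\Gamma r$. Its component along $Qt$ therefore has norm at least $(\Gamma-1)r$. Lemma 6(b) gives
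$$|\langle p,t\rangle|\ge(\Gamma-1)r/\kappa\ge L.\tag{4}$$

**Step 2: using the induction hypothesis.** Call a free step after time $a$ *transversal* if its direction is not in $V$. Switch every transversal step whose direction $t$ has $\langle p,t\rangle>0$, and call the resulting walk $y$. By (4), every transversal step $v$ of $y$ satisfies
$$\langle p,v\rangle\le-L\|v\|.\tag{5}$$

Let $e\in[a,n]$ be the largest index such that the locked and transversal steps of $y$ in $(a,e]$ have total length at most $r$.

Regard $Py_a,\dots,Py_e$ as a walk in $V$. Free steps with direction in $V$ remain free, and all other projected steps are locked. Its initial norm and locked length are at most $r$. By (3), we may apply (★) with $\sigma=2r$. Perform the resulting switches on $y$. This gives a walk $x'$ such that, for $a\le j\le e$,
$$Qx'_j=Qy_j,\qquad \|Qx'_j-p\|\le r,\qquad \|Px'_j\|\le\min\{\|Py_j\|,\,2Br\}.\tag{6}$$

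We check that $\|x'_j\|\le\|x_j\|$ in this range. The vector $D=x_j-y_j$ is a sum of some number $N$ of directions $t$, each with $\langle p,t\rangle\ge L$. Thus
$$\|Qx_j\|^2\ge\|Qx'_j\|^2+2\langle Qx'_j,D\rangle\ge\|Qx'_j\|^2+2N(L-r).$$
Also $\|Px_j\|\ge\|Py_j\|-N\ge\|Px'_j\|-N$, so
$$\|Px_j\|^2\ge\|Px'_j\|^2-2N\|Px'_j\|\ge\|Px'_j\|^2-4NBr.$$
Adding the two estimates and using $L\ge(2B+1)r$ gives $\|x'_j\|\le\|x_j\|$.

If $e=n$, then (3) and (6) give $\|x'_n\|\le h+3Br\le4h/3\le4\rho$, and we are done.

**Step 3: hovering after time $e$.** Suppose $e<n$. Let $\alpha$ and $\beta$ be the total lengths of the locked and of the transversal steps of $y$ in $(a,e]$. By maximality of $e$, we have $\alpha+\beta>r-1\ge r/2$.

By (5), $\langle p,Qy_e-p\rangle\le\alpha h-\beta L$. Together with (6), this gives
$$\|x'_e\|^2\le h^2+2\alpha h-2\beta L+r^2+4B^2r^2.$$
Since $h_e=h+2\alpha$ and $h\ge L$,
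$$h_e^2-\|x'_e\|^2\ge2\alpha h+2\beta L-5B^2r^2\ge rL-5B^2r^2=B^2r^2.$$
Using $h_e\le3\rho$ and (3), we obtain
$$h_e-\|x'_e\|\ge\frac{B^2r^2}{6\rho}\ge\frac{B^2}{24}\ge\kappa .$$
Continue $x'$ by hovering after time $e$. For $j>e$, (2) gives
$$\|x'_j\|\le\|x'_e\|+\kappa+F_j-F_e\le h_j<\|x_j\|.$$
So $x'$ dominates $x$, and $\|x'_n\|\le3\rho$. ∎

### 2.4 The induction step for Proposition 7

Finitely many walks dominate $x$ and have the same endpoint. Replace $x$ by one of them minimizing $\sum_j\|x_j\|^2$. Suppose for contradiction that $\|x_{j^*}\|>B\sigma$ for some $j^*$.

**Step 1: a stable lattice.** For $0\le i\le2\ell$, put $\rho_i=2C^i\sigma\le B\sigma$. Let $a_i<j^*<b_i$ be the indices nearest to $j^*$, on either side, at which the norm is at most $\rho_i$. For $t\in T$, let $\mu_i(t)$ be the sum of the coefficients of the free steps in $(a_i,b_i]$ with direction $t$. Define
$$U_i=\{t\in T:\mu_i(t)\ge\rho_i/(2\kappa)\}.$$
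The intervals shrink and the thresholds grow with $i$, so $U_0\supseteq U_1\supseteq\cdots$. By Lemma 6(a), the steps in $(a_i,b_i]$ that are locked or have direction outside $U_i$ have total length at most
$$\sigma+\rho_i/2\le\rho_i.\tag{7}$$
Apply Lemma 6(c) to $\mathbb ZU_0\supseteq\mathbb ZU_2\supseteq\dots\supseteq\mathbb ZU_{2\ell}$. It gives an index $i$ with
$$\mathbb ZU_i=\mathbb ZU_{i+1}=\mathbb ZU_{i+2}=:\Lambda .$$

**Step 2: $\mathbb NU_{i+1}=\Lambda$.** Put $q=\sum_{t\in U_{i+1}}\mu_{i+1}(t)\,t$. By (7), $q$ differs from $x_{b_{i+1}}-x_{a_{i+1}}$ by at most $\rho_{i+1}$. Hence $\|q\|\le3\rho_{i+1}$.

Suppose that the cone generated by $U_{i+1}$ is not all of $\operatorname{span}\Lambda$. Then it has a facet, and the span of this facet is a flat. Let $\nu\in\operatorname{span}\Lambda$ be its inner unit normal, so that $\langle\nu,t\rangle\ge0$ on $U_{i+1}$. Since $U_{i+2}$ spans the same space, some $s\in U_{i+2}$ has $\langle\nu,s\rangle>0$. By Lemma 6(b), $\langle\nu,s\rangle\ge1/\kappa$. Hence
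$$\|q\|\ge\langle\nu,q\rangle\ge\mu_{i+2}(s)/\kappa\ge\frac{C\rho_{i+1}}{2\kappa^2}=12\rho_{i+1},$$
a contradiction.

So the cone is a subspace. By rationality, for each $t\in U_{i+1}$ there is an integer $M\ge1$ with $-Mt\in\mathbb NU_{i+1}$. Adding $(M-1)t$ shows that $-t\in\mathbb NU_{i+1}$. This proves Step 2.

**Step 3: lowering both sides.** Write $\rho=\rho_i$ and $(a,a',b',b)=(a_i,a_{i+1},b_{i+1},b_i)$. Lock every free step in $(a,b]$ whose direction is outside $U_i$. By (7), the locked length in $(a,b]$ is now at most $\rho$.

Apply Lemma 8 to $x_a,\dots,x_{a'}$ and to the reversed walk $x_b,\dots,x_{b'}$. This defines $x'_j$ on $[a,a']\cup[b',b]$, with
$$x'_a=x_a,\qquad x'_b=x_b,\qquad \|x'_j\|\le\|x_j\|,\qquad \|x'_{a'}\|,\|x'_{b'}\|\le4\rho .$$
All switched directions lie in $\Lambda$, so $x'_j-x_j\in\Lambda$.

**Step 4: joining the sides.** Start at $x'_{a'}$ and hover through the steps in $(a',b']$. Call this walk $y$. Then $\|y_j\|\le4\rho+\rho+\kappa\le6\rho$ and $y_j-x_j\in\Lambda$.

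The vector $w=x'_{b'}-y_{b'}$ thus lies in $\Lambda$ and has norm at most $10\rho$. By Step 2 and Lemma 6(d),
$$w=\sum_{t\in U_{i+1}}n_t\,t,\qquad n_t\in\mathbb Z_{\ge0},\qquad \sum_tn_t\le11\kappa\rho .$$

Fix $t\in U_{i+1}$. Write the options of the free steps in $(a',b']$ with direction $\pm t$ as $\alpha_jt$ and $(\alpha_j-1)t$. Step 3 locked no step of $x$ with direction $t$, so
$$\sum_j\alpha_j\ge\mu_{i+1}(t)\ge12\kappa\rho.$$
Hovering leaves a total coefficient of at most $1$. Hence $y$ takes the second option, with direction $-t$, at least $12\kappa\rho-1\ge n_t$ times. Switch $n_t$ of these steps. Each such switch adds $t$ to the endpoint, and different vectors $t$ use disjoint sets of steps of $y$.

The resulting walk joins $x'_{a'}$ to $x'_{b'}$, and its norms are at most $6\rho+11\kappa\rho<C\rho$. On the other hand, $\|x_j\|>C\rho$ for $a'<j<b'$.

Together with the two sides and the unchanged steps outside $(a,b]$, we obtain a walk that dominates $x$ and has the same endpoint. Its norm at $j^*$ is strictly smaller. This contradicts minimality and proves Proposition 7. ∎

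### 2.5 Deduction of Theorem 1

We build a walk from $0$ with no locked steps. If $t_i=0$ or $z_i=\xi_i$, index $i$ contributes no steps and we put $z'_i=z_i$. Otherwise write $|z_i-\xi_i|=M_i-1+\theta_i$, with an integer $M_i\ge1$ and $\theta_i\in(0,1]$. Index $i$ then contributes a block of $M_i$ free steps, with direction $\operatorname{sgn}(z_i-\xi_i)\,t_i/R$ and coefficients $\theta_i,1,\dots,1$. After block $j$ the walk is at $X_j(z-\xi)/R$.

Switching $M'\le M_i$ steps of block $i$ amounts to replacing $z_i$ by $z'_i=z_i-M'\operatorname{sgn}(z_i-\xi_i)$. This integer lies in $\operatorname{conv}\{z_i,\lfloor\xi_i\rfloor,\lceil\xi_i\rceil\}$. Now (★) with $\sigma=\Gamma^{2d}$ proves the theorem with
$$g=RB\,\Gamma^{2d},\qquad \log g=O(d\ell\log\kappa)=O(d^3\log^2(2dR)).\qquad∎$$

**Remark.** Integrality is needed here, although finiteness suffices for greedy sequences. Sign $N$ copies of $1$ followed by $N$ copies of $\sqrt2$, with $N$ odd. The final sum is $a+b\sqrt2$ with $a,b$ odd. It is never zero, but its least possible absolute value tends to zero as $N\to\infty$. Attaining this minimum forces $|a|\to\infty$, and $a$ is a prefix sum.

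## 3. Scheduling and proximity

**Proof of Theorem 2.** Let $\tau_j\in\{0,1\}^d$ indicate the scenarios containing job $j$. Put $a_i(j)=\sum_{l\in J_i\cap[j]}\tau_l$, and $c_j=w_j-w_{j+1}\ge0$ with $w_{n+1}=0$. Summation by parts writes the objective as
$$\sum_jc_j\sum_{i,k}\binom{a_i(j)_k+1}{2}=\text{const}+\frac12\sum_jc_j\sum_i\|a_i(j)\|^2,\tag{8}$$
where the constant does not depend on the schedule. Among the optimal schedules, choose one minimizing $\Psi=\sum_{j,i}\|a_i(j)\|^2$.

As in [6], we consider two machines $i\ne i'$ at a time. Let $t_j=\tau_j$ for $j\in J_i\cup J_{i'}$, and $t_j=0$ otherwise. Let $z$ be the indicator vector of $J_i$, let $\xi=(\frac12,\dots,\frac12)$, and let $g=g(d,\sqrt d)$. Then
$$a_i(j)-a_{i'}(j)=2X_j(z-\xi).$$
Theorem 1 gives $z'\in\{0,1\}^n$, which redistributes the jobs of these two machines. Afterwards each $\|a_i(j)-a_{i'}(j)\|$ is at most $2g$, and none has increased. The sums $a_i(j)+a_{i'}(j)$ are unchanged. By the parallelogram law, no quantity $\|a_i(j)\|^2+\|a_{i'}(j)\|^2$ increases, so the new schedule is optimal.

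If some original difference had norm greater than $2g$, then $\Psi$ would strictly decrease. Hence the chosen schedule satisfies $\|a_i(j)-a_{i'}(j)\|\le2g$ for all $i,i',j$. This proves the conjecture.

For the algorithm we use dynamic programming, as in [5]. Each $a_i(j)$ is within $2g$ of the known mean $\frac1m\sum_{l\le j}\tau_l$. It therefore lies in a known set of at most $M=(4g+1)^d=2^{O(d^4\log^22d)}$ integer vectors. A state at time $j$ is a multiset of $m$ such vectors, so there are at most $\min\{(m+1)^M,M^m\}$ states. A transition replaces one vector $a$ by $a+\tau_j$, at cost $w_j\langle a+\tau_j,\tau_j\rangle$. A shortest path through these states is an optimal schedule, and it can be found within the stated bounds. ∎

**Proof of Theorem 4.** Let $\Phi$ be the objective, and set $f_i=+\infty$ outside $I_i$. The $f_i$ are polyhedral. The optimality conditions at $\xi$ therefore give subgradients $\gamma_i\in\partial f_i(\xi_i)$ such that every $z$ satisfying the equations of (1) has
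$$\Phi(z)-\Phi(\xi)=\sum_jc_j\|X_j(z-\xi)\|^2+\sum_i\varphi_i(z_i),$$
where $\varphi_i(s)=f_i(s)-f_i(\xi_i)-\gamma_i(s-\xi_i)$. Each $\varphi_i$ is convex and nonnegative, and it vanishes on $[\lfloor\xi_i\rfloor,\lceil\xi_i\rceil]$.

Apply Theorem 1 to an integer optimum $z$. Then $z'_i\in I_i$ and $\varphi_i(z'_i)\le\varphi_i(z_i)$. No norm $\|X_j(z-\xi)\|$ increases. In particular, those with $j\in J$ remain zero. Thus $z'$ is feasible and optimal, and it satisfies the bound. ∎

## 4. Proof of Theorem 3

Jansen, Kratsch, Marx and Schlotter [9] proved that Bin Packing with $k$ bins and unary input $I$ is W[1]-hard in $k$. They also proved that under ETH it has no $f(k)|I|^{o(k/\log k)}$ algorithm.

Let $b$ be the bin capacity. By adding bins together with items of size $b$, we may assume $k=2^h$ with $h\ge1$. This at most doubles $k$. By adding unit items, we may assume that the total size is exactly $kb$. We construct a scheduling instance with $m=kb$ machines and $d=h+8$ scenarios.

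Call a schedule *ideal* if, after every job and in every scenario, the machine loads differ by at most one. With $w_j=n-j+1$, all $c_j$ in (8) equal $1$. For each prefix and scenario the total load is fixed, and the sum of squares is least exactly when the loads differ by at most one. So an ideal schedule exists if and only if the optimum equals an easily computed lower bound.

**A system of set constraints.** We first express bin packing by a list of *instructions* about unknown subsets of $[m]$. Each instruction mentions some sets, old or new, and prescribes the size of every cell of their Venn diagram.

First introduce $A_1,\dots,A_h$, with all $2^h$ cells of size $b$. This gives each element of $[m]$ an *address* in $\{0,1\}^h$. Introduce $U=\emptyset$. For each item, of size $s$, introduce a new singleton $P$ and repeat the following $s$ times.

1. Introduce a new singleton $Q$ disjoint from $P$, and a new set $Y=P\cup Q$.
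2. For each $l\in[h]$, in a separate instruction, require $|Y\cap A_l|=1$.
3. Require $Q\cap U=\emptyset$ and introduce $U'=U\cup Q$. From now on, $U'$ plays the role of $U$.

The cardinality of every set is known in advance. Each requirement above is therefore a prescription of cell sizes.

Instruction 2 says that the elements of $P$ and $Q$ have complementary addresses. So all $s$ singletons $Q$ of one item have the same address. Instruction 3 says that the $m$ singletons $Q$ are distinct. A solution thus packs the items, with the addresses as bins.

Conversely, given a packing, choose the singletons $Q$ of each item among the unused elements whose address is its bin. Choose its $P$ arbitrarily at the complementary address. This solves the system.

**Encoding by jobs.** Each instruction becomes a *round* of $m$ consecutive jobs. For each cell, the round contains as many jobs as that cell's prescribed size. One scenario, the *clock*, contains all jobs.

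Between two consecutive mentions, a set $Z$ is *stored* in a scenario. This means that the load vector of the scenario is a constant plus $\mathbf 1_Z$. An *unused* scenario has constant load. The jobs of a round belong to further scenarios as follows.

- **Read.** If a mentioned set $Z$ is old, a job belongs to the scenario storing $Z$ exactly when its cell lies outside $Z$. That scenario is unused after the round.
- **Write.** If a mentioned set $Z$ is needed later, allocate to it a scenario that was unused at the start of the round. A job belongs to that scenario exactly when its cell lies inside $Z$.

At most $h+4$ sets are stored between rounds, and each round after the first writes at most three. Including the clock, $h+8$ scenarios suffice.

Consider an ideal schedule. The clock forces each machine to receive exactly one job in each round. The round therefore assigns machines to cells. This defines a set $\tilde Z$ for every mentioned $Z$, and these sets have the prescribed Venn diagram. Writing stores $\tilde Z$. Reading a stored set $Z$ leaves the load vector equal to a constant plus $\mathbf 1_Z-\mathbf 1_{\tilde Z}$. Since $|Z|=|\tilde Z|$ and the schedule is ideal, we must have $\tilde Z=Z$, and the load becomes constant. By induction on the rounds, the schedule yields a solution of the system.

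Conversely, given a solution, give each machine a job of its own cell in every round. During a round, each affected scenario either raises distinct machines by one from a constant load, or raises each machine outside the stored set exactly once. The schedule is therefore ideal.

There are $O(hm)$ rounds, so $n=O(hm^2)$, and $d=\log_2k+8$. Both assertions now follow from [9]. ∎

## 5. Proof of Theorem 5

### 5.1 Upper bounds

**Proposition 9.** Let $T$ be a finite subset of the unit ball of $\mathbb R^d$. Let $v(T)$ be the least volume of a parallelepiped spanned by linearly independent vectors of $T$, measured in their span. Then $G(T)\le d/v(T)$.

*Proof.* We may assume $T=-T$. For a subspace $W$ spanned by vectors of $T$, let $v_W\le1$ be the least volume of a basis of $W$ taken from $T$, with $v_{\{0\}}=1$. Fix $\eta>0$ and define
$$r_W=(1+\eta)\frac{\dim W}{v_W},\qquad f(x)=\max_W\big(\operatorname{dist}(x,W)^2+r_W^2\big).$$
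We have $\|x\|^2\le f(x)$ and $f(0)\le((1+\eta)d/v(T))^2$. As $\eta$ is arbitrary, it suffices to show that greedy steps do not increase $f$.

Let $x'=x+st$ with $t\in T$, $0<s\le1$ and $\langle x,t\rangle\le0$. Then $\langle x',t\rangle\le1$. Let $W$ attain the maximum at $x'$, and put $P=P_W$ and $Q=I-P$. If $\langle Qx',t\rangle\le0$, then $\|Qx\|\ge\|Qx'\|$, and so $f(x)\ge f(x')$.

Suppose instead that $\langle Qx',t\rangle>0$. Then $t\notin W$. Put $W'=W+\mathbb Rt$. Comparing $W$ with $\{0\}$ and with $W'$ in the maximum gives
$$\|Px'\|\le r_W,\qquad \langle Qx',t\rangle^2\ge\|Qt\|^2(r_{W'}^2-r_W^2).$$
The first inequality implies $\langle Qx',t\rangle\le1+r_W\|Pt\|$. Hence
$$\|Qt\|^2r_{W'}^2\le(1+r_W\|Pt\|)^2+r_W^2\|Qt\|^2\le(1+r_W)^2.$$
But $v_{W'}\le v_W\|Qt\|$, so $\|Qt\|\,r_{W'}\ge r_W+(1+\eta)/v_W>r_W+1$. This is a contradiction. ∎

For unit vectors, $v(T)\ge\delta_T^{d-1}$, which gives $G(d,\delta)\le d\,\delta^{-(d-1)}$. Independent integer vectors span volume at least $1$. Scaling $\{0,1\}^d$ by $1/\sqrt d$ therefore gives $G(\{0,1\}^d)\le d^{(d+3)/2}$.

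### 5.2 Lower bounds

Let $\mathcal R=-\mathcal R$ be the closure of the set of points reached by greedy sequences. Call a nonempty affine subspace *admissible* if orthogonal projection onto it maps $\mathcal R$ into $\mathcal R$.

For nonzero $t\in T$ and $|s|\le1$, the hyperplane $\langle x,t\rangle=s\|t\|^2$ is admissible. Indeed, greedy steps along $t$ reach $t^\perp$, and the step $st$ is then allowed. A nonempty intersection of two admissible subspaces is admissible too. This follows from von Neumann's theorem that alternating projections converge to the projection onto the intersection.

**The cube.** By Alon and Vũ [1, Theorem 3.2.2], in the form used in [6], there are $U\subseteq\{0,1\}^d$ and $t\in\{0,1\}^d$ with
$$0<\Delta:=\operatorname{dist}(t,\operatorname{span}U)\le d^{-d/2+o(d)}.$$
The affine subspace $\{x\perp U:\langle x,t\rangle=\|t\|^2\}$ is admissible, and all its points have norm at least $1/\Delta$. Hence $G(\{0,1\}^d)\ge d^{\,d/2-o(d)}$.

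**Setting coordinates.** Identify $\mathbb R^k$ with the span of $e_1,\dots,e_k$. Call $y\in\mathbb R^k$ *settable* if $y+(\mathbb R^k)^\perp$ is admissible. This implies $G(T)\ge\|y\|$. Symmetry, intersection and composition of projections give three rules.

- (S1) If $y\in\mathbb R^k$ is settable, so are $-y$ and the projection of $y$ onto $t^\perp$, for any $t\in T\cap\mathbb R^k$.
- (S2) If $y\in\mathbb R^{k-1}$ is settable and $t\in T\cap(\mathbb R^k\setminus\mathbb R^{k-1})$, then the unique $(y,\eta)\in\mathbb R^k$ orthogonal to $t$ is settable.
- (S3) If $(y,\eta)\in\mathbb R^k$ and $y'\in\mathbb R^{k-1}$ are settable, so is $(y',\eta)$.

Both sets below contain $e_1$, so $0$ and $1$ are settable in $\mathbb R^1$. Since $G(d,\delta)\ge1$, we may assume in each case that the claimed bound is at least $1$.

**The bound $(6\sqrt d\,\delta)^{-(d-1)}$.** Put $\varepsilon=3\sqrt d\,\delta\le1/2$. Let $T$ consist of the normalizations of
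$$e_1,\qquad e_1+\varepsilon e_k,\qquad e_1+e_k\qquad(2\le k\le d).$$
Suppose that a vector of $\mathbb R^{k-1}$ with first coordinate $M>0$ is settable. Rule (S2) with $e_1+\varepsilon e_k$ appends the coordinate $-M/\varepsilon$. Rule (S1) with $e_1+e_k$ then makes the first coordinate $(M+M/\varepsilon)/2\ge M/(2\varepsilon)$. Thus $G(T)\ge(2\varepsilon)^{-(d-1)}$.

To bound $\delta_T$ it suffices to consider hyperplanes spanned by vectors of $T$, because a spanned subspace that avoids $t$ extends to a spanned hyperplane that avoids $t$.

If the hyperplane contains $e_1$, it is a coordinate hyperplane. The nonzero distances are then at least $\varepsilon/\sqrt2$.

Otherwise it contains exactly one of $e_1+\varepsilon e_k$ and $e_1+e_k$ for each $k\ge2$. It then has a normal $\nu$ with $\nu_1=1$ and $\nu_k\in\{-1,-1/\varepsilon\}$, so $\|\nu\|\le\sqrt d/\varepsilon$. The nonzero inner products of $\nu$ with the displayed vectors have absolute value at least $1/2$, and those vectors have norm at most $\sqrt2$. Hence $\delta_T\ge\varepsilon/(2\sqrt{2d})\ge\delta$.

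**The bound $(3\delta)^{-\lfloor d/2\rfloor}$.** Put $\varepsilon=3\delta\le1$. Let $T$ be the basis $t_1,\dots,t_d$ defined by
$$t_1=e_1,\qquad t_{2j}=\frac{t_{2j-1}-\varepsilon e_{2j}}{\sqrt{1+\varepsilon^2}},\qquad t_{2j+1}=\frac{e_{2j+1}-e_{2j}}{\sqrt2}.$$
By (S2), $0$ is settable in every $\mathbb R^k$. Suppose that $Mt_{2j-1}\in\mathbb R^{2j-1}$ is settable. Rules (S2) and (S3) make $(M/\varepsilon)e_{2j}$ settable. If $2j<d$, then (S2) gives $(M/\varepsilon)(e_{2j}+e_{2j+1})$, and (S1) and (S3) give $(\sqrt2M/\varepsilon)\,t_{2j+1}$. Thus $G(T)\ge\varepsilon^{-\lfloor d/2\rfloor}$.

Finally,
$$e_1=t_1,\qquad e_{2j}=\big(t_{2j-1}-\sqrt{1+\varepsilon^2}\,t_{2j}\big)/\varepsilon,\qquad e_{2j+1}=\sqrt2\,t_{2j+1}+e_{2j}.$$
Each $t_i$ occurs in the expansions of at most three vectors $e_k$, with coefficients of absolute value at most $\sqrt2/\varepsilon$. The dual basis vectors therefore have norm at most $\sqrt6/\varepsilon$. The distance from $t_i$ to the span of the other basis vectors is the reciprocal of the norm of its dual vector. Hence $\delta_T\ge\varepsilon/\sqrt6\ge\delta$. ∎
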